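\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\hH{{\mathcal H}}
\def\kK{{\mathcal K}}
\def\tT{{\mathcal T}}
\def\uU{{\mathcal U}}
\def\fS{{\mathfrak S}}
\def\bB{{\mathbf B}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\ch{{\rm ch}}
\def\id{{\rm id}}
\newcommand{\qed}{$\hfill \Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Power sum expansion of Kazhdan--Lusztig characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis expanded the chromatic quasisymmetric function of a natural unit interval order in power sums. These functions belong to the larger family of characters of Kazhdan--Lusztig basis elements, indexed by all permutations $w$. Let $\delta(w)$ be the length of $w$ minus the number of distinct letters in a reduced word for $w$. We prove that the coefficient of the power sum $p_\lambda$ is unimodal whenever the largest part of $\lambda$ exceeds $3\delta(w)/2$. We also prove Haiman's conjecture on monomial characters, including unimodality, whenever all parts of $\lambda$ exceed $\delta(w)$. Both results come from a positive expansion, valid for every $w$, in a Hall--Littlewood deformation of the power sums.
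\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be the incomparability graph of a natural unit interval order on the set $[n] = \{1,\dots,n\}$. Shareshian and Wachs \cite{SW16} attached to $G$ the symmetric function
\[ X_G(x,t) \ = \ \sum_\kappa t^{{\rm asc}(\kappa)} x_{\kappa(1)} \cdots x_{\kappa(n)}, \]
where $\kappa$ runs through the proper colorings of $G$ by positive integers and ${\rm asc}(\kappa)$ counts the edges $\{i<j\}$ with $\kappa(i)<\kappa(j)$. They conjectured a positive formula for the coefficients of $\omega X_G$ in the power sum basis, and that these coefficients are unimodal in $t$ \cite[Conjecture~7.6]{SW16}. Athanasiadis \cite[Theorem~3.1]{Ath15} proved the formula. It was later extended to directed graphs \cite{AS21, Ell17}.

The Hecke algebra gives another extension of this family. To each $w \in \fS_n$ corresponds a symmetric function $\ch(C_w)$, which records the values of the irreducible characters at the Kazhdan--Lusztig basis element $C_w$. By \cite[Section~7]{CHSS16}, every $G$ as above satisfies
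\begin{equation} \label{eq:chss}
  \omega X_G(x,t) \ = \ t^{\ell(w)/2} \, \ch(C_w)
\end{equation}
for some $w$ whose Schubert variety is smooth. Haiman \cite[Conjecture~2.1]{Hai93} conjectured that for \emph{every} $w$ and $\lambda$, the coefficient of $h_\lambda$ in $t^{\ell(w)/2}\ch(C_w)$ is a nonnegative, palindromic and unimodal polynomial. This would imply the same properties for the coefficients of the power sums.

For the functions (\ref{eq:chss}), nonnegativity in the basis $h_\lambda$ was proven by Hikita \cite{Hik24} at $t=1$ and coefficientwise in \cite{Ope26}. For arbitrary $w$, the closest earlier work is that of McNulty. He verified Haiman's conjecture for $n \le 10$ \cite{McN26a} and proved it for hook shapes \cite{McN26b}. His results imply that all power sum coefficients are nonnegative. Together with \cite{Hai93}, they give the unimodality of the coefficient of $p_\lambda$ when $\lambda$ is $(n)$, $(n-1,1)$ or $(1^n)$.

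This note proves unimodality for partitions with any number of parts. Let $\delta(w)$ denote the length $\ell(w)$ minus the number of distinct letters in a reduced word for $w$. We show that:
\begin{itemize}
\item the coefficient of $p_\lambda$ is unimodal if the largest part of $\lambda$ exceeds $3\delta(w)/2$, or if no part of $\lambda$ lies in $\{2,\dots,\delta(w)\}$;
\item Haiman's conjecture holds for $w$ and $\lambda$ if all parts of $\lambda$ exceed $\delta(w)$;
\item for every $w$, the function $\ch(C_w)$ is positive in a Hall--Littlewood deformation of the power sum basis. For the functions (\ref{eq:chss}), this is due to Abreu and Nigro \cite{AN21}.
\end{itemize}
The thresholds do not depend on $n$, and no smoothness is assumed. We do not prove unimodality for all pairs $(w,\lambda)$, nor Haiman's conjecture in full; see Remark~\ref{rem:limits}.

Section~\ref{sec:pre} collects the results we use. The main result (Theorem~\ref{thm:main}) is proven in Section~\ref{sec:main}. The proof removes one part of $\lambda$ at a time, by means of a positivity theorem of Grojnowski and Haiman, as in \cite{McN26b}. The main new ingredient is a bound on the degree shift caused by one removal (Lemma~\ref{lem:shift}). Section~\ref{sec:mono} treats Haiman's conjecture.

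\section{Preliminaries}
\label{sec:pre}

We refer to \cite[Chapter~7]{StaEC2} for symmetric functions and to \cite{GP00} for Hecke algebras. Throughout, $t = v^2$ and the ground field is $\QQ(v)$.

\subsection{Symmetric functions and unimodality}
\label{subsec:sym}

For $a \in \ZZ$ we set $[a]_v = (v^a - v^{-a})/(v - v^{-1})$. For real $\rho \ge 0$, let $\uU_\rho$ be the set of nonnegative rational combinations of the Laurent polynomials $(v^j + v^{-j})[a]_v$, for integers $0 \le j \le \rho$ and $a \ge 1$. We write $\uU = \uU_0$. A polynomial $f \in \QQ[t]$ is nonnegative, palindromic and unimodal with center $\ell/2$ if and only if $v^{-\ell} f(v^2) \in \uU$.

For $a, b \ge 1$ we have $[a]_v [b]_v = [a+b-1]_v + [a+b-3]_v + \cdots + [|a-b|+1]_v$ and $(v^j + v^{-j})[a]_v = [a+j]_v + [a-j]_v$. Therefore
\begin{equation} \label{eq:U}
  \uU_\rho \, \uU_\sigma \subseteq \uU_{\rho+\sigma},
  \qquad \text{and} \qquad
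  [a]_v \, \uU_\rho \subseteq \uU \ \text{ if } \rho < a+1.
\end{equation}

We write $\langle \, , \rangle$ for the Hall inner product and $z_\lambda = \langle p_\lambda, p_\lambda \rangle$. A bar over a symmetric function replaces $v$ by $v^{-1}$. Let $\Omega(z) = \sum_{a \ge 0} h_a z^a$ and define symmetric functions $r_a$ by
\begin{equation} \label{eq:r}
  1 + (v - v^{-1}) \sum_{a \ge 1} r_a z^a \ = \ \frac{\Omega(vz)}{\Omega(z/v)}.
\end{equation}
By the Pieri rule, $r_a = \sum_{j=0}^{a-1} (-1)^j v^{a-1-2j} s_{(a-j,1^j)}$. This is a rescaled one-row Hall--Littlewood function. By the Murnaghan--Nakayama rule, it equals $p_a$ at $v=1$ and satisfies $\langle r_a, p_a \rangle = [a]_v$. We will also use the fact that $p_a$ is orthogonal to any product of two homogeneous symmetric functions of positive degree.

\subsection{Hecke algebra characters}
\label{subsec:hecke}

Permutations are written as words $u = u_1 \cdots u_n$. The identity is $e$ and the adjacent transpositions are $s_1,\dots,s_{n-1}$. The Hecke algebra $\hH_n$ has a basis $\{H_u : u \in \fS_n\}$, with
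\[ H_u H_{s_i} \ = \ \begin{cases} H_{us_i}, & \text{if } u_i < u_{i+1}, \\
   H_{us_i} + (v - v^{-1}) H_u, & \text{if } u_i > u_{i+1}. \end{cases} \]
The bar involution is the ring automorphism which inverts $v$ and each $H_{s_i}$. The element $C_w$, denoted by $C'_w$ in \cite{KL79}, is the unique bar invariant element of $H_w + \sum_{y<w} v^{-1} \ZZ[v^{-1}] H_y$, where $<$ is the Bruhat order. For an adjacent transposition $s$ we have $C_s = H_s + v^{-1}$ and, by \cite{KL79, KL80},
\begin{equation} \label{eq:mult}
  C_y C_s \ = \ \begin{cases} (v + v^{-1}) \, C_y, & \text{if } ys < y, \\
  C_{ys} + \sum_{u < y, \ us < u} \mu(u,y) \, C_u, & \text{if } ys > y, \end{cases}
\end{equation}
where $\mu(u,y) \in \NN$.

We identify $\hH_a \otimes \hH_{n-a}$ with the span of the $H_{x \times y}$, for $x \times y \in \fS_a \times \fS_{n-a} \subseteq \fS_n$. For $\xi \in \hH_n$ let
$\ch(\xi) = \sum_{\lambda \vdash n} \chi^\lambda(\xi) s_\lambda$,
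where the $\chi^\lambda$ are the irreducible characters, labeled so that $\chi^{(n)}(H_{s_i}) = v$. Let $\gamma_a = s_{a-1} \cdots s_1 \in \fS_a$. This is the cycle with $\gamma_a(1) = a$ and $\gamma_a(i) = i-1$ for $i > 1$. The following identities are standard \cite{GP00, Hai93, Ram91}:
\begin{equation} \label{eq:ch}
  \ch(\xi \otimes \eta) = \ch(\xi) \, \ch(\eta), \qquad
  \ch(H_{\gamma_a}) = r_a, \qquad
  \ch(\bar\xi) = \overline{\ch(\xi)}.
\end{equation}
Moreover, $v^{\ell(w)} \chi^\lambda(C_w) \in \ZZ[t]$.

\begin{theorem} {\rm (\cite[Lemma~1.1]{Hai93})} \label{thm:hai}
We have $\chi^\lambda(C_w) \in \uU$ for all $w \in \fS_n$ and $\lambda \vdash n$.
\end{theorem}

Given $B \subseteq [n]$ of size $a$, let $d_B$ be the word which has the letters $1,\dots,a$ in increasing order at the positions in $B$, and the remaining letters in increasing order at the other positions. Then $H_{(x \times y) d_B} = (H_x \otimes H_y) H_{d_B}$, so the $H_{d_B}$ form a basis of $\hH_n$ as a left module over $\hH_a \otimes \hH_{n-a}$. We denote by $\xi_B \in \hH_a \otimes \hH_{n-a}$ the coefficient of $H_{d_B}$ in $H_{d_B} \xi$. For symmetric functions $f$ and $g$ of degrees $a$ and $n-a$, the formula for induced characters (see \cite[Section~9.1]{GP00} or \cite[Lemma~2.1]{McN26b}) reads
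\begin{equation} \label{eq:ind}
  \langle \ch(\xi), fg \rangle \ = \ \sum_{|B| = a} \langle (\ch \otimes \ch)(\xi_B), f \otimes g \rangle.
\end{equation}

\begin{theorem} {\rm (\cite[Theorem~3.2 and Corollary~3.9]{GH07})} \label{thm:GH}
For all $w \in \fS_n$ and $B \subseteq [n]$ of size $a$, there is a finite multiset $\tT_B(w)$ of triples $(d,x,y) \in \ZZ \times \fS_a \times \fS_{n-a}$ such that
\[ (C_w)_B \ = \ \sum_{(d,x,y) \in \tT_B(w)} v^{-d} \, C_x \otimes C_y. \]
\end{theorem}

A proof, with left and right interchanged, also appears in \cite[Theorem~3.2]{McN26b}.

\section{Power sum expansion}
\label{sec:main}

For $\xi \in \hH_n$ and $u, u' \in \fS_n$, let $\xi(u,u')$ be the coefficient of $H_{u'}$ in $H_u \xi$. Let $\bB = (B_1,\dots,B_k)$ be an ordered partition of $[n]$, with block sizes $\alpha_1,\dots,\alpha_k$. Cut the letters $1,\dots,n$ into consecutive intervals of these sizes. Let $N(\bB)$ be the set of words $u \in \fS_n$ in which, for every $i$, the letters of the $i$th interval occupy the positions in $B_i$, with the smallest of them leftmost. We set
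\[ \pi_\bB(\xi) \ = \ \sum_{u \in N(\bB)} \xi \big(u, (\gamma_{\alpha_1} \times \cdots \times \gamma_{\alpha_k}) \, u \big). \]
When $\bB$ has one block we write $\pi_n$ for this functional, so that $\pi_n(\xi) = \sum_{u_1 = 1} \xi(u, \gamma_n u)$. Let $\Pi_\lambda$ be the set of ordered partitions of $[n]$ with $|B_i| = \lambda_i$ for all $i$, and let $\Pi^{<}_n$ be the set of those with $\min B_1 < \min B_2 < \cdots$.

\begin{theorem} \label{thm:main}
Let $w \in \fS_n$ and write $\ch(C_w) = \sum_{\lambda \vdash n} z_\lambda^{-1} b_\lambda(w) \, p_\lambda$.
\begin{itemize}
\item[{\rm (a)}] We have $\pi_\bB(C_w) \in \NN[v,v^{-1}]$ for every $\bB$, and
\begin{align}
  b_\lambda(w) \ &= \ \prod_i \, [\lambda_i]_v \sum_{\bB \in \Pi_\lambda} \pi_\bB(C_w), \label{eq:pexp} \\
  \ch(C_w) \ &= \ \sum_{\bB \in \Pi^{<}_n} \pi_\bB(C_w) \prod_i r_{|B_i|}. \label{eq:rexp}
\end{align}
\item[{\rm (b)}] Let $m$ be the smallest part of $\lambda \ne (1^n)$ which is greater than one. If
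\[ \lambda_1 \ > \ \left( 1 + \frac{1}{m} \right) \delta(w), \]
then the polynomial $t^{\ell(w)/2} b_\lambda(w) \in \NN[t]$ is palindromic and unimodal. This applies, in particular, if $\lambda_1 > 3\delta(w)/2$ or if $m > \delta(w)$.
\end{itemize}
\end{theorem}

In the situation of (\ref{eq:chss}), the polynomials $t^{\ell(w)/2} b_\lambda(w)$ are those computed in \cite{Ath15}. A positive formula of the type (\ref{eq:pexp}) can also be assembled from \cite[Corollary~3.3 and Propositions~5.3 and~10.1]{McN26b}; the new statements are (\ref{eq:rexp}) and part (b). By (\ref{eq:ch}), Equation~(\ref{eq:rexp}) says that, modulo commutators, $C_w$ is an $\NN[v,v^{-1}]$-combination of the elements $H_{\gamma_{\lambda_1} \times \cdots \times \gamma_{\lambda_k}}$. This fails for the standard basis, since $\ch(H_{321}) = (v - v^{-1}) r_3 + r_2 r_1$.

The proof uses a recursion and two lemmas. For $\xi \in \hH_n$ and $a \in [n]$, set
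\[ S_a(\xi) \ = \sum_{|B| = a, \ 1 \in B} \ch \big( (\pi_a \otimes \id)(\xi_B) \big),
   \qquad S(\xi) \ = \ \sum_{a=1}^n S_a(\xi) \, z^{n-a}. \]
Related decompositions at the first vertex appear in \cite{AN23} and \cite[Sections~9--11]{McN26b}.

\begin{proposition} \label{prop:rec}
For every $\xi \in \hH_n$,
\begin{align}
  \ch(\xi) \ &= \ \sum_{a=1}^n r_a \, S_a(\xi), \label{eq:newton} \\
  \Omega(vz) \, S(\bar\xi) \ &\equiv \ \Omega(z/v) \, \overline{S(\xi)} \pmod{z^n}. \label{eq:dual}
\end{align}
In particular, $\langle \ch(\xi), p_n \rangle = [n]_v \, \pi_n(\xi)$.
\end{proposition}

\noindent
\emph{Proof.}
Let $\kK_b$ be the subalgebra generated by the $H_{s_i}$ with $i \ge b$, so that $\kK_{b+1} = 1 \otimes \hH_{n-b}$. Let $\cC$ be the span of the commutators $\xi' \xi - \xi \xi'$, with $\xi' \in \kK_2$ and $\xi \in \hH_n$. For $b < n$ we have $\kK_b = \kK_{b+1} + \kK_{b+1} H_{s_b} \kK_{b+1}$, and $\kK_{b+1}$ commutes with $H_{\gamma_b}$. Hence
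\[ \kK_b H_{\gamma_b} \ \subseteq \ \kK_{b+1} H_{\gamma_b} + \kK_{b+1} H_{\gamma_{b+1}} + \cC. \]
Starting from $\hH_n = \kK_1 H_{\gamma_1}$, we find that $\hH_n$ is spanned by $\cC$ and the elements $H_{\gamma_b} \otimes \eta$, with $b \in [n]$ and $\eta \in \hH_{n-b}$. We compute $S_a$ on this spanning set.

Let $U$ be the set of words in which the letters $a+1,\dots,n$ appear in increasing order. The $H_u$ with $u \in U$ form a basis of $\hH_n$ as a left $\kK_{a+1}$-module, and the definitions give
\begin{equation} \label{eq:Sa}
  S_a(\xi) \ = \sum_{u \in U, \ u_1 = 1} \ \sum_{y \in \fS_{n-a}} \xi \big( u, (\gamma_a \times y) u \big) \, \ch(H_y).
\end{equation}
Define a linear map $\Gamma$ on $\hH_n$ by $\Gamma(H_{(\gamma_a \times e) u}) = H_u$ if $u_1 = 1$, and $\Gamma(H_{u'}) = 0$ if $u'_1 \ne a$. The permutation $\gamma_a \times e$ fixes the letters greater than $a$ and preserves the relative order of $2,\dots,n$. Thus $\Gamma$ commutes with left multiplication by $\kK_{a+1}$ and with right multiplication by $\kK_2$.

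Let $M$ and $R(\xi)$ be the matrices over $\kK_{a+1}$ of $\Gamma$ and of right multiplication by $\xi$, acting on row vectors. Then (\ref{eq:Sa}) says that $S_a(\xi) = \ch({\rm tr}(R(\xi) M))$. The function $\ch \circ {\rm tr}$ is invariant under cyclic permutation of factors, and $M$ commutes with $R(\xi')$ for $\xi' \in \kK_2$. Therefore $S_a$ vanishes on $\cC$.

Next, let $\xi = H_{\gamma_b} \otimes \eta$ and consider a nonzero summand of (\ref{eq:Sa}). The permutation $u^{-1} (\gamma_a \times y) u$ lies in $\fS_b \times \fS_{n-b}$, and its first component is the product of a subword of $s_{b-1} \cdots s_1$. Its cycle through $1$ is therefore $\gamma_j$ for some $j$. Since $u_1 = 1$, this forces $j = a$ and $u_i = i$ for all $i \le a$. As $u \in U$, we get $u = e$. It follows that
\begin{equation} \label{eq:value}
  S_a(H_{\gamma_b} \otimes \eta) \ = \ \begin{cases} \ch(\eta), & \text{if } a = b, \\ 0, & \text{otherwise.} \end{cases}
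\end{equation}
Together with (\ref{eq:ch}), this proves (\ref{eq:newton}). Pairing with $p_n$ gives the last statement.

Since $\cC$ is stable under the bar involution, it suffices to check (\ref{eq:dual}) for $\xi = H_{\gamma_b} \otimes \eta$. From $\overline{H_{s_i}} = H_{s_i} + (v^{-1} - v)$ we get
\[ \overline{H_{\gamma_b}} \ = \ \sum (v^{-1} - v)^{k} \, H_{\gamma_a} \otimes H_{\gamma_{\beta_1}} \otimes \cdots \otimes H_{\gamma_{\beta_k}}, \]
where the sum is over all compositions $(a, \beta_1,\dots,\beta_k)$ of $b$. By (\ref{eq:ch}) and (\ref{eq:value}),
\[ S(\bar\xi) \ \equiv \ z^{n-b} \, \overline{\ch(\eta)} \ \sum_{k \ge 0} \Big( (v^{-1} - v) \sum_{j \ge 1} r_j z^j \Big)^k \pmod{z^n}. \]
The factor in front of the sum is $\overline{S(\xi)}$, and the sum equals $\Omega(z/v)/\Omega(vz)$ by (\ref{eq:r}).
\qed

\bigskip
We say that $x \in \fS_a$ is \emph{connected} if its reduced words use all of $s_1,\dots,s_{a-1}$. The next lemma, and the idea of proving it by reducing the rank, are due to McNulty \cite[Section~10]{McN26b}. We derive it from Proposition~\ref{prop:rec}.

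\begin{lemma} \label{lem:cycle}
We have $\pi_n(C_w) \in \uU$ for every $w \in \fS_n$, and $\pi_n(C_w) = 0$ unless $w$ is connected.
\end{lemma}

\noindent
\emph{Proof.}
If $C_w(u, \gamma_n u) \ne 0$, then the $n$-cycle $u^{-1} \gamma_n u$ lies in the subgroup generated by the letters of $w$. This proves the second statement.

For the first we use induction on $n$, the case $n=1$ being trivial. By Proposition~\ref{prop:rec} and (\ref{eq:ch}), all values $\pi_a(C_x)$ are bar invariant. Set $\xi = C_w$ in (\ref{eq:dual}), take the coefficient of $z^{n-1}$ and pair it with $p_{n-1}$. Only the terms involving $S_1$ and $S_n = \pi_n$ survive, and we get
\[ (v^{n-1} - v^{1-n}) \, \pi_n(C_w) \ = \ \big\langle \overline{S_1(C_w)} - S_1(C_w), \, p_{n-1} \big\rangle. \]
By Theorem~\ref{thm:GH} and the last statement of Proposition~\ref{prop:rec}, this is equivalent to
\[ \pi_n(C_w) \ = \sum_{(d,e,y) \in \tT_{\{1\}}(w)} [d]_v \, \pi_{n-1}(C_y). \]
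Since $d_{\{1\}} = e$, the element $(C_w)_{\{1\}}$ is the part of $C_w$ supported on $\fS_1 \times \fS_{n-1}$. It lies in the $\ZZ[v^{-1}]$-span of the $H_y$, which is also that of the $C_y$. Hence $d \ge 0$ in every summand.
\qed

\begin{lemma} \label{lem:shift}
Let $B \ne \varnothing$ and $(d,x,y) \in \tT_B(w)$. If $x$ is connected, then
\[ \delta(y) \le \delta(w) \qquad \text{and} \qquad |d| \ \le \ 1 + \delta(w) - \delta(y). \]
\end{lemma}

\noindent
\emph{Proof.}
For a word $\bw = (i_1,\dots,i_\ell)$, not necessarily reduced, let $C_\bw = C_{s_{i_1}} \cdots C_{s_{i_\ell}}$. Let $\sigma(\bw)$ be the number of distinct letters of $\bw$ and set $\delta(\bw) = \ell - \sigma(\bw)$. Deleting a letter cannot increase $\delta$, so $\delta$ is weakly increasing in the Bruhat order.

We first claim that $C_\bw$ is a sum of terms $v^j C_u$, where $u$ uses only letters of $\bw$ and
\begin{equation} \label{eq:BS}
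  |j| + \delta(u) \ \le \ \delta(\bw).
\end{equation}
Indeed, append a letter $i$ to $\bw$. Then $\delta(\bw)$ increases by $\varepsilon = 1$ if $i$ occurs in $\bw$, and by $\varepsilon = 0$ otherwise. Apply (\ref{eq:mult}) to a term $v^j C_u$. If $us_i < u$, then $\varepsilon = 1$ and $j$ changes by one. If $us_i > u$, then $j$ is unchanged and $u$ is replaced by elements $u' \le us_i$, for which $\delta(u') \le \delta(us_i) \le \delta(u) + \varepsilon$. The claim follows by induction.

Now let $\bw$ be a reduced word for $w$. Then $C_w$ is one of the terms of $C_\bw$. By Theorem~\ref{thm:GH}, applied to all of these terms, $v^{-d} C_x \otimes C_y$ occurs in $(C_\bw)_B$. We describe $(C_\bw)_B$ explicitly.

Let $a = |B|$. View an $a$-subset $D$ of $[n]$ as a row of $n$ tokens, red at the positions in $D$ and blue elsewhere. Number the tokens of each color from left to right. The multiplication rule gives
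\[ H_{d_D} C_{s_i} \ = \ \begin{cases}
  (C_{s_j} \otimes 1) \, H_{d_D}, & \text{red tokens $j$ and $j+1$}, \\
  (1 \otimes C_{s_j}) \, H_{d_D}, & \text{blue tokens $j$ and $j+1$}, \\
  H_{d_{s_i D}} + v^{-1} H_{d_D}, & \text{red, then blue}, \\
  H_{d_{s_i D}} + v \, H_{d_D}, & \text{blue, then red},
\end{cases} \]
according to the tokens at positions $i$ and $i+1$. A step of one of the last two kinds will be called \emph{mixed}; in it the two tokens are either exchanged or stay in place. Tokens move in no other way. We obtain
\[ (C_\bw)_B \ = \ \sum v^{-d_0} \, C_\bx \otimes C_\by, \]
where the sum is over all sequences of choices leading from $B$ back to $B$. The words $\bx$ and $\by$ record the red and the blue steps. The exponent $d_0$ is the number of mixed steps without exchange in which red is on the left, minus the number of those in which red is on the right.

Fix a summand in which $v^{-d} C_x \otimes C_y$ occurs. Since $x$ is connected, $\sigma(\bx) = a-1$. The letters missing from $\by$ cut the blue tokens into $n - a - \sigma(\by)$ classes. Call a class \emph{active} if one of its tokens takes part in a mixed step. Let $c$ be the number of active classes and $\nu \ge c$ the number of mixed steps.

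An inactive class occupies a fixed set of positions, and no step involves both a position in this set and one outside it. This set is therefore a union of some of the $n - \sigma(\bw)$ intervals into which the letters missing from $\bw$ cut $[n]$. At least one further interval contains red tokens. Hence
$n - \sigma(\bw) \ge (n - a - \sigma(\by) - c) + 1$,
that is, $\sigma(\bw) \le \sigma(\bx) + \sigma(\by) + c$. The length of $\bw$ is the sum of $\nu$ and the lengths of $\bx$ and $\by$. We conclude that
\begin{equation} \label{eq:faces}
  0 \ \le \ \nu - c \ \le \ \delta(w) - \delta(\bx) - \delta(\by).
\end{equation}

Next we show that $|d_0| \le \nu - c + 1$. Call an active class \emph{exceptional} if in all of its mixed steps there is no exchange and red is on the left. An active class with $k$ mixed steps contributes at most $k-1$ to $d_0$, unless it is exceptional, in which case it contributes $k$. So for the upper bound it suffices to show that there is at most one exceptional class.

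Let $\beta$ be a token of an exceptional class which takes part in a mixed step. It is never exchanged, so the number $j \ge 1$ of red tokens on its left is constant. If $j < a$, then the red tokens $j$ and $j+1$ are never adjacent, contrary to $\sigma(\bx) = a-1$. Thus all red tokens always lie to the left of $\beta$. No blue token to the right of $\beta$ can then take part in a mixed step, so $\beta$ is unique. This proves $d_0 \le \nu - c + 1$. The same argument, with left and right interchanged, bounds $-d_0$.

Finally, $d = d_0 - j - j'$ for some terms $v^j C_x$ of $C_\bx$ and $v^{j'} C_y$ of $C_\by$. From (\ref{eq:BS}) and (\ref{eq:faces}) we get $\delta(y) \le \delta(\by) \le \delta(w)$ and
\[ |d| \ \le \ 1 + \delta(w) - \delta(\bx) - \delta(\by) + |j| + |j'| \ \le \ 1 + \delta(w) - \delta(x) - \delta(y). \]
Since $\delta(x) \ge 0$, the lemma follows.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
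(a) Let $\bB = (B_1,\dots,B_k)$ and $a = |B_1|$. Let $\bB'$ be obtained from $(B_2,\dots,B_k)$ by the order preserving relabeling of $[n] \smallsetminus B_1$ by $[n-a]$. The definitions give
\begin{equation} \label{eq:piB}
  \pi_\bB(\xi) \ = \ \pi_{\bB'} \big( (\pi_a \otimes \id)(\xi_{B_1}) \big).
\end{equation}
By induction on $k$, Theorem~\ref{thm:GH} and Lemma~\ref{lem:cycle} imply that $\pi_\bB(C_w)$ has nonnegative coefficients. These are integers by the definition of $\pi_\bB$. Iterating (\ref{eq:newton}) and using (\ref{eq:piB}) yields (\ref{eq:rexp}).

Let $a$ be a part of $\lambda$ and let $\lambda \smallsetminus a$ be the partition obtained by deleting it. By (\ref{eq:ind}) and the last statement of Proposition~\ref{prop:rec},
\begin{equation} \label{eq:prec}
  \langle \ch(\xi), p_\lambda \rangle \ = \ [a]_v \sum_{|B| = a} \big\langle \ch \big( (\pi_a \otimes \id)(\xi_B) \big), \, p_{\lambda \smallsetminus a} \big\rangle.
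\end{equation}
Iterating this identity yields (\ref{eq:pexp}).

\smallskip
(b) We must show that $b_\lambda(w) \in \uU$. All values $b_\lambda(w)$ and $\pi_a(C_x)$ are bar invariant. Averaging (\ref{eq:prec}) for $\xi = C_w$ with its image under the bar involution, we get
\begin{equation} \label{eq:avg}
  b_\lambda(w) \ = \ \frac{1}{2} \sum_{|B| = a} \ \sum_{(d,x,y) \in \tT_B(w)} [a]_v \, (v^d + v^{-d}) \, \pi_a(C_x) \, b_{\lambda \smallsetminus a}(y).
\end{equation}
By Lemmas~\ref{lem:cycle} and~\ref{lem:shift}, every nonzero summand has $\pi_a(C_x) \in \uU$ and $|d| \le 1 + \Delta$, where $\Delta = \delta(w) - \delta(y) \ge 0$.

Fix $m \ge 2$ and let $\theta = 1 + 1/m$. We claim that
\begin{equation} \label{eq:claim}
  b_\lambda(w) \ \in \ \uU_{\theta \delta(w)}
\end{equation}
for all $n$, all $w \in \fS_n$ and all $\lambda \vdash n$ with no part in $\{2,\dots,m-1\}$. If $\lambda = (1^n)$, possibly with $n=0$, then $p_\lambda$ is Schur positive and $b_\lambda(w) \in \uU$ by Theorem~\ref{thm:hai}. Otherwise we apply (\ref{eq:avg}) to a part $a \ge m$ and consider a nonzero summand. If $|d| \le a$, then $[a]_v (v^d + v^{-d}) \in \uU$. If $|d| > a$, then $\Delta \ge m$, so that $|d| \le 1 + \Delta \le \theta \Delta$. In both cases $[a]_v (v^d + v^{-d}) \in \uU_{\theta \Delta}$. By induction on $n$, we also have $b_{\lambda \smallsetminus a}(y) \in \uU_{\theta \delta(y)}$. The claim now follows from (\ref{eq:U}).

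Finally, suppose that $\lambda_1 > \theta \delta(w)$ and apply (\ref{eq:avg}) to $a = \lambda_1$. By (\ref{eq:claim}), each nonzero summand lies in $[a]_v \, \uU_\rho$, where
\[ \rho \ = \ 1 + \Delta + \theta \delta(y) \ \le \ 1 + \theta \delta(w) \ < \ a + 1. \]
By (\ref{eq:U}), it lies in $\uU$. The two special cases hold because $\theta \le 3/2$, and because $m > \delta(w)$ implies $\theta \delta(w) < \delta(w) + 1 \le \lambda_1$.
\qed

\section{Monomial characters}
\label{sec:mono}

This section converts the recursion (\ref{eq:newton}) into one for the complete homogeneous basis. The monomial characters $\phi^\lambda$ of $\hH_n$ are defined by $\ch(\xi) = \sum_{\lambda \vdash n} \phi^\lambda(\xi) \, h_\lambda$. In our notation, Haiman's conjecture states that $\phi^\lambda(C_w) \in \uU$ for all $w$ and $\lambda$. The following identity is modeled on the wall-crossing formulas for the cohomology of quotients by torus actions, but its proof uses no geometry beyond the results already quoted.

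\begin{theorem} \label{thm:mono}
For every $w \in \fS_n$,
\begin{equation} \label{eq:hexp}
  \ch(C_w) \ = \ \sum_{a=1}^n h_a \sum_{|B| = a, \ 1 \in B} \ \sum_{(d,x,y) \in \tT_B(w)} [a-d]_v \, \pi_a(C_x) \, \ch(C_y).
\end{equation}
If all parts of $\lambda \vdash n$ exceed $\delta(w)$, then $t^{\ell(w)/2} \phi^\lambda(C_w)$ is a palindromic and unimodal polynomial with nonnegative integer coefficients.
\end{theorem}

\noindent
\emph{Proof.}
Write $S = S(C_w)$ and $S_a = S_a(C_w)$. We have
\[ \frac{\Omega(vz)}{\Omega(z/v)} \, S \ \equiv \ \overline{S} + (v - v^{-1}) \, \ch(C_w) \, z^n \pmod{z^{n+1}}. \]
Indeed, the coefficients of $z^n$ agree by (\ref{eq:r}) and (\ref{eq:newton}), and the lower ones by (\ref{eq:dual}). Multiplying by $\Omega(z/v)$ and taking the coefficient of $z^n$, we get
\[ (v - v^{-1}) \, \ch(C_w) \ = \ \sum_{a=1}^n h_a \left( v^a S_a - v^{-a} \, \overline{S_a} \right). \]
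By Theorem~\ref{thm:GH}, $S_a$ is the sum of the terms $v^{-d} \pi_a(C_x) \ch(C_y)$ over the sets and triples in (\ref{eq:hexp}). Since $\pi_a(C_x)$ and $\ch(C_y)$ are bar invariant, (\ref{eq:hexp}) follows.

Now take the coefficient of $h_\lambda$ in (\ref{eq:hexp}). It is a sum of terms
\[ [a-d]_v \, \pi_a(C_x) \, \phi^{\lambda \smallsetminus a}(C_y), \]
where $a$ is a part of $\lambda$ and, by Lemma~\ref{lem:cycle}, $x$ is connected. Lemma~\ref{lem:shift} gives $d \le 1 + \delta(w) \le a$, so the first factor lies in $\uU$. So does the second, by Lemma~\ref{lem:cycle}. Since $\delta(y) \le \delta(w)$, all parts of $\lambda \smallsetminus a$ exceed $\delta(y)$, and the third factor lies in $\uU$ by induction on $n$. Hence $\phi^\lambda(C_w) \in \uU$. The coefficients are integers because $\phi^\lambda$ is an integer combination of irreducible characters.
\qed

\begin{remark} \label{rem:limits}
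\rm (a) The hypotheses of Theorems~\ref{thm:main}(b) and~\ref{thm:mono} restrict the length of $w$, but allow arbitrary Kazhdan--Lusztig polynomials. Given $u \in \fS_k$ and $n > k$, let $w = u s_k \cdots s_{n-1}$. Then $\delta(w) = \delta(u)$ and $C_w = C_u C_{s_k} \cdots C_{s_{n-1}}$ by (\ref{eq:mult}), so every Kazhdan--Lusztig polynomial of $u$ occurs for $w$. For any $w \in \fS_n$, Theorem~\ref{thm:main}(b) covers all but at most $(n+1)^{3\delta(w)/2}$ partitions of $n$. On the other hand, neither unimodality statement applies when $\delta(w) \ge n$.

(b) The factor $\prod_i [\lambda_i]_v$ in (\ref{eq:pexp}) is needed for unimodality. For $w = 3241$ we have $\delta(w) = 1$ and $\ch(C_w) = [2]_v [4]_v \, h_4 + [2]_v^2 \, h_3 h_1$. Thus $b_{(2,2)}(w) = [2]_v [4]_v \in \uU$, whereas $b_{(2,2)}(w)/[2]_v^2 = v^2 + v^{-2} \notin \uU$.

(c) Outside the range of Theorem~\ref{thm:mono}, the sum (\ref{eq:hexp}) can have negative terms. For $w = 321$ we have $\delta(w) = 1$. The sets $B = \{1\}$, $\{1,2\}$ and $\{1,3\}$ contribute $-[2]_v$, $0$ and $[2]_v$, respectively, to $\phi^{(2,1)}(C_w) = 0$. A proof of Haiman's conjecture along these lines would have to account for such cancellations.
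\end{remark}

\begin{thebibliography}{99}

\bibitem{AN21}
A.~Abreu and A.~Nigro,
\emph{A symmetric function of increasing forests},
Forum Math. Sigma {\bf 9} (2021), e35.

\bibitem{AN23}
A.~Abreu and A.~Nigro,
\emph{Splitting the cohomology of Hessenberg varieties and $e$-positivity of chromatic symmetric functions},
arXiv:2304.10644.

\bibitem{AS21}
P.~Alexandersson and R.~Sulzgruber,
\emph{$P$-partitions and $p$-positivity},
Int. Math. Res. Not. (2021), 10848--10907.

\bibitem{Ath15}
C.A.~Athanasiadis,
\emph{Power sum expansion of chromatic quasisymmetric functions},
Electron. J. Combin. {\bf 22} (2015), Paper 2.7.

\bibitem{CHSS16}
S.~Clearman, M.~Hyatt, B.~Shelton and M.~Skandera,
\emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements},
Electron. J. Combin. {\bf 23} (2016), Paper 2.7.

\bibitem{Ell17}
B.~Ellzey,
\emph{A directed graph generalization of chromatic quasisymmetric functions},
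arXiv:1709.00454.

\bibitem{GP00}
M.~Geck and G.~Pfeiffer,
\emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras},
Oxford University Press, 2000.

\bibitem{GH07}
I.~Grojnowski and M.~Haiman,
\emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials},
preprint, 2007.

\bibitem{Hai93}
M.~Haiman,
\emph{Hecke algebra characters and immanant conjectures},
J. Amer. Math. Soc. {\bf 6} (1993), 569--595.

\bibitem{Hik24}
T.~Hikita,
\emph{A proof of the Stanley--Stembridge conjecture},
arXiv:2410.12758.

\bibitem{KL79}
D.~Kazhdan and G.~Lusztig,
\emph{Representations of Coxeter groups and Hecke algebras},
Invent. Math. {\bf 53} (1979), 165--184.

\bibitem{KL80}
D.~Kazhdan and G.~Lusztig,
\emph{Schubert varieties and Poincar\'e duality},
Proc. Sympos. Pure Math. {\bf 36}, Amer. Math. Soc., 1980, 185--203.

\bibitem{McN26a}
K.~McNulty,
\emph{Haiman's conjecture for $n \le 10$: Kazhdan--Lusztig positivity of monomial immanants},
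arXiv:2610.41555.

\bibitem{McN26b}
K.~McNulty,
\emph{A proof of Haiman's conjecture for hook shapes},
arXiv:2612.11330.

\bibitem{Ope26}
OpenAI,
\emph{Elementary positivity of chromatic quasisymmetric functions},
preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{Ram91}
A.~Ram,
\emph{A Frobenius formula for the characters of the Hecke algebras},
Invent. Math. {\bf 106} (1991), 461--488.

\bibitem{SW16}
J.~Shareshian and M.L.~Wachs,
\emph{Chromatic quasisymmetric functions},
Adv. Math. {\bf 295} (2016), 497--551.

\bibitem{StaEC2}
R.P.~Stanley,
\emph{Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
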